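\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Translation of concentrated vortex rings]{A short proof of the global time translation of concentrated vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Incompressible Euler flow, vortex rings, confinement of vorticity.}
\subjclass{76B47, 35Q31}

\begin{document}

\begin{abstract}
We consider an axisymmetric Euler flow without swirl whose vorticity starts in $N$ rings of thickness $\eps$, with distinct radii and with circulations of order $|\log\eps|^{-1}$ and of arbitrary signs. Butt\`a, Cavallaro, and Marchioro proved that, as $\eps\to 0$, each ring translates along the axis at constant speed on every bounded time interval. We give a short, self-contained proof of this theorem. One differential inequality, for the mean inverse distance to a moving barrier, confines each ring to a strip of width $O(|\log\eps|^{-1/2})$. Conservation of the total energy then bounds the mean square distance of each ring from its limiting position. No iterative scheme and no concentration lemma are needed.
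\end{abstract}

\maketitle

\section{Introduction and main result}
\label{sec:1}

This paper concerns $N$ coaxial vortex rings in an ideal incompressible fluid filling $\mathbb R^3$, in the limit in which their thickness $\eps$ vanishes. That one ring alone translates at constant speed was proved by Benedetto, Caglioti, and Marchioro \cite{BCM00}. Several rings were treated by Butt\`a and Marchioro \cite{BuM} for short times, and by Butt\`a, Cavallaro, and Marchioro \cite{BCM22} on arbitrary bounded time intervals. Our purpose is to give a much shorter proof of the last result.

An axisymmetric flow without swirl is described in the half-plane $\Pi=\{x=(x_1,x_2)=(z,r)\colon r>0\}$ by its velocity $u=(u_1,u_2)=(u_z,u_r)$ and its vorticity $\omega=\partial_1u_2-\partial_2u_1$. They are related by the Biot--Savart law
\begin{gather}
\label{u}
u(x,t)=\int\!\rmd y\, H(x,y)\,\omega(y,t)\,,\\
\label{H}
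H(x,y)=\frac{y_2}{2\pi}\int_0^\pi\!\rmd\theta\,\frac{\big(y_2-x_2\cos\theta,\ (x_1-y_1)\cos\theta\big)}{[|x-y|^2+2x_2y_2(1-\cos\theta)]^{3/2}}\,.
\end{gather}
With the notation $v^\perp=(v_2,-v_1)$ one has $H=x_2^{-1}\nabla_x^\perp S$, where
\begin{equation}
\label{S}
S(x,y)=\frac{x_2y_2}{2\pi}\int_0^\pi\!\rmd\theta\,\frac{\cos\theta}{[|x-y|^2+2x_2y_2(1-\cos\theta)]^{1/2}}
\end{equation}
is the kernel of the Stokes stream function. The Euler equations say that $\omega/x_2$ is constant along the trajectories
\[
\dot X_t(x)=u(X_t(x),t)\,,\qquad X_0(x)=x\,.
\]

Besides these formulas, we take from the literature only the classical well-posedness theory \cite{UY,MaP94}. If $\omega(\cdot,0)$ is bounded and has compact support in $\Pi$, there is a unique global solution. Its velocity and its flow are continuous on $\Pi\times[0,\infty)$, and each $X_t$ is a homeomorphism of $\Pi$ preserving the measure $x_2\,\rmd x$.

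We now describe the initial data. Fix constants $D,M>0$, real numbers $a_1,\dots,a_N$, and points $\zeta^i=(z_i,r_i)$ such that
\begin{equation}
\label{2D}
r_i>2D\quad\forall\, i\,,\qquad |r_i-r_j|\ge 2D\quad\forall\, i\ne j\,.
\end{equation}
Let $\Sigma(\xi|R)$ be the open disk of center $\xi$ and radius $R$. For small $\eps>0$ the initial vorticity is $\omega_\eps(\cdot,0)=\sum_{i=1}^N\omega_{i,\eps}(\cdot,0)$, where each summand has a definite sign and satisfies
\begin{equation}
\label{data}
\begin{gathered}
\supp\omega_{i,\eps}(\cdot,0)\subset\Sigma(\zeta^i|\eps)\,,\qquad |\omega_{i,\eps}(x,0)|\le\frac{M}{\eps^2|\log\eps|}\,,\\
|\log\eps|\int\!\rmd x\,\omega_{i,\eps}(x,0)=a_i\,.
\end{gathered}
\end{equation}
At later times $\omega_\eps=\sum_i\omega_{i,\eps}$, where $\omega_{i,\eps}/x_2$ is constant along the trajectories. The following is \cite[Theorem 1.1]{BCM22}.

\begin{theorem}
\label{thm:1}
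Let the initial data be as above and, with $e_1=(1,0)$, set
\[
\zeta^i(t)=\zeta^i+\frac{a_i\,t}{4\pi r_i}\,e_1\,.
\]
Fix $T>0$. For all small $\eps$ one can find a radius $R_\eps>0$ and points $\zeta^{i,\eps}(t)\in\Pi$ such that, for every $i$ and every $t\in[0,T]$, as $\eps\to0$,
\[
R_\eps\to0\,,\qquad \zeta^{i,\eps}(t)\to\zeta^i(t)\,,\qquad |\log\eps|\int_{\Sigma(\zeta^{i,\eps}(t)|R_\eps)}\!\rmd x\,\omega_{i,\eps}(x,t)\to a_i\,.
\]
\end{theorem}

\begin{remark}
The proof in \cite{BCM22} also shows that $|x_2-r_i|\le C_k|\log\eps|^{-k}$ on the support of the $i$th ring for each $k<1/4$, and that one may take $R_\eps=\eps|\log\eps|$. Neither fact is lost here. We obtain the first with $k=1/2$ in Theorem \ref{thm:2}, and the second in Remark \ref{rem:core}.
\end{remark}

The main difficulty is to prevent filaments of one ring from reaching the core of another. In \cite{BCM22} each ring is regarded as a single vortex in an external field. A moment estimate and about $|\log\eps|$ iterations, in the manner of \cite{MaP93}, show that the mass outside a thin strip is smaller than any power of $\eps$, and a further argument passes from the mass to the support. The speed is then computed from the concentration theorem of \cite{BCM00}, which has to be extended to allow for the external field. This scheme has been adapted to the lake equations \cite{HLM} and to helical flows \cite{DLM}. A double iteration reaches the width $|\log\eps|^{-1/2}$ in \cite{DHLM}, for short times, in the harder regime of leapfrogging rings of equal circulation. For a single ring no confinement of the support is needed, and Guo, Jeong, and Zhao \cite{GJZ} obtain the motion for all times from the conserved quantities.

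We keep the splitting of the velocity introduced in \cite{BuM}, and the observation of \cite{BCM22} that its logarithmic part has no radial component. The proof then consists in testing the equation of the $i$th ring against three functions. The first is the inverse distance to a slowly moving line parallel to the axis. Its average cannot grow, and it bounds the radial velocity on that line, so the support never gets there. The second is $x_2$. Together with the conservation of energy, it shows that the self-induced speed has the expected value on most of the ring. The third is $|x-\zeta^i(t)|^2$, which gives the concentration and the law of motion at once.

These steps have the following antecedents. Confinement by high moments goes back to Gamblin \cite[Appendix]{ISG}. Cao, Fan, and Wang \cite{CFW} recently sharpened it, for nonnegative planar vorticity, by following truncated generating functions of the moments along a moving parameter. Our first step is a closed-form version of their idea for one coordinate, combined with the usual first contact argument. The same weight is the barrier potential of \cite{BSS}, and the algebra is that of the Stieltjes transform in Dyson's Brownian motion \cite{RS}. Playing the energy against the bound on the vorticity is the method of \cite{Tur,BCM00}, and estimates on the stream function akin to Lemma \ref{lem:V} are used in \cite{DVS,HLM,DLM}. A weight centered on the predicted trajectory, whose evolution is matched with the energy, appears in \cite{GJZ}.

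In Section \ref{sec:2} we deduce Theorem \ref{thm:1} from two localization estimates, which are proved in Sections \ref{sec:3} and \ref{sec:4}. Appendix \ref{app:a} contains the elementary expansion of the kernels.

\section{Reduction to two localization estimates}
\label{sec:2}

A ring with $a_i=0$ carries no vorticity, so we suppose that $a_i\ne0$ for all $i$. Omitting $\eps$ from the notation, we define $\delta$, $\rho_i$, and $\Lambda_i$ by
\[
\delta=|\log\eps|^{-1/2}\,,\qquad \omega_{i,\eps}=a_i\delta^2\rho_i\,,\qquad \Lambda_i(t)=\supp\rho_i(\cdot,t)=X_t(\Lambda_i(0))\,.
\]
We take $\eps$ so small that $\eps\le\delta\le1$. Since the flow transports $\rho_i/x_2$ and preserves $x_2\,\rmd x$,
\begin{equation}
\label{push}
\int\!\rmd x\,f(x)\,\rho_i(x,t)=\int\!\rmd x\,f(X_t(x))\,\rho_i(x,0)\,.
\end{equation}
In particular, whatever the sign of $a_i$, the function $\rho_i(\cdot,t)$ is a bounded probability density with compact support.

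Throughout, $C$ and the constants implied by $O(\cdot)$ may depend on $D$, $M$, $T$, and the numbers $a_j$, $r_j$, but on nothing else.

\begin{theorem}
\label{thm:2}
Fix $T>0$. If $\eps$ is small enough then, for all $i$ and all $t\in[0,T]$,
\begin{itemize}
\item[(1)] $|x_2-r_i|\le C\delta$ for every $x\in\Lambda_i(t)$;
\item[(2)] $\displaystyle\int\!\rmd x\,|x-\zeta^i(t)|^2\rho_i(x,t)\le C\delta^2$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:1}}
Take $\zeta^{i,\eps}(t)=\zeta^i(t)$ and $R_\eps=\sqrt\delta$. By item (2) and Chebyshev's inequality, the mass of $\rho_i(\cdot,t)$ outside $\Sigma(\zeta^i(t)|R_\eps)$ is at most $C\delta$. As $|\log\eps|\,\omega_{i,\eps}=a_i\rho_i$, the theorem follows, with convergence uniform on $[0,T]$.
\qed

\section{Analysis of the radial motion}
\label{sec:3}

We begin by splitting the velocity. Let
\[
K(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}\,,\qquad \ell(s)=\max\{0,-\log s\}\,.
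\]
The following expansions are known (for $H$, compare \cite[Lemma 3.3]{BuM}). We prove them in Appendix \ref{app:a}.

\begin{lemma}
\label{lem:ker}
Uniformly for $x\ne y$ with $D\le x_2,y_2\le D+\max_jr_j$,
\begin{align}
\label{expS}
S(x,y)&=\frac{x_2}{2\pi}\,\ell(|x-y|)+O(1)\,,\\
\label{expH}
H(x,y)&=K(x-y)+\frac{\ell(|x-y|)}{4\pi x_2}\,e_1+O(1)\,.
\end{align}
\end{lemma}

We say that the rings are \emph{separated} at time $t$ if $|x_2-r_j|\le D/2$ on $\Lambda_j(t)$ for every $j$. By Eq.~\eqref{2D} the supports are then at mutual distance at least $D$, so that $S(x,y)$ and $H(x,y)$ are $O(1)$ when $x$ and $y$ lie in different rings. At such a time, Eqs.~\eqref{u} and \eqref{expH} give, for $x\in\Lambda_i(t)$,
\begin{equation}
\label{split}
u(x,t)=a_i\delta^2\!\int\!\rmd y\,K(x-y)\,\rho_i(y,t)+\frac{a_iV_i(x,t)}{4\pi x_2}\,e_1+F_i(x,t)\,,
\end{equation}
where
\begin{equation}
\label{VF}
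V_i(x,t)=\delta^2\!\int\!\rmd y\,\ell(|x-y|)\,\rho_i(y,t)\,,\qquad |F_i(x,t)|\le b\,\delta^2\,.
\end{equation}
The constant $b$ depends only on $D$ and the numbers $a_j$, $r_j$. We fix it so that also $b\ge\max_j|a_j|$.

Let $f$ be smooth near $\Lambda_i(t)\times\{t\}$. We differentiate Eq.~\eqref{push}, insert Eq.~\eqref{split}, and symmetrize the term containing $K$, which is odd and locally integrable. If the rings are separated at time $t$, the result is
\begin{equation}
\label{weak}
\begin{split}
\frac{\rmd}{\rmd t}\int\!\rmd x\,f\rho_i&=\int\!\rmd x\,\Big[\partial_tf+\frac{a_iV_i}{4\pi x_2}\,\partial_1f+F_i\cdot\nabla f\Big]\rho_i\\
&\quad+\frac{a_i\delta^2}{2}\iint\!\rmd x\,\rmd y\,[\nabla f(x)-\nabla f(y)]\cdot K(x-y)\,\rho_i(x)\rho_i(y)\,.
\end{split}
\end{equation}
Here and below we often omit the time variable.

\begin{proof}[Proof of item (1) of Theorem \ref{thm:2}]
Set
\[
w(t)=(2+3bt)\,\delta
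\]
and let $\eps$ be so small that $w(T)\le D/2$. We claim that $|x_2-r_i|<w(t)$ on $\Lambda_i(t)$ for all $i$ and all $t\in[0,T]$.

This is true at $t=0$. If it fails, by compactness it does so at a first time $t_*\in(0,T]$. There are then an index $i$, a sign $\sigma\in\{-1,1\}$, and a trajectory $x(t)\in\Lambda_i(t)$ such that $\sigma(x_2(t_*)-r_i)=w(t_*)$. The rings are separated throughout $[0,t_*]$. Define
\[
A(x,t)=\frac{1}{w(t)-\sigma(x_2-r_i)}\,,\qquad \Phi(t)=\int\!\rmd x\,A(x,t)\,\rho_i(x,t)\,,
\]
with the convention $1/0=+\infty$.

For $t<t_*$ the function $A$ is positive and smooth near $\Lambda_i(t)\times\{t\}$, and
\[
\partial_tA=-3b\delta A^2\,,\qquad \nabla A=(0,\sigma A^2)\,,\qquad A(x)-A(y)=\sigma(x_2-y_2)A(x)A(y)\,.
\]
Since $|K_2(x-y)|\le|x_2-y_2|^{-1}$, for distinct $x,y\in\Lambda_i(t)$ we get
\[
\big|[\nabla A(x)-\nabla A(y)]\cdot K(x-y)\big|\le A(x)^2A(y)+A(x)A(y)^2\,.
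\]
Hence Eq.~\eqref{weak} with $f=A$ yields
\begin{equation}
\label{barrier}
\dot\Phi\le\big(-3b\delta+b\delta^2+b\delta^2\Phi\big)\int\!\rmd x\,A^2\rho_i\,.
\end{equation}
The right-hand side is negative whenever $\Phi\le1/\delta$, and $\Phi(0)\le(2\delta-\eps)^{-1}\le1/\delta$. Therefore $\Phi\le1/\delta$ on $[0,t_*)$. Fatou's lemma, applied to $\int\!\rmd y\,A(X_t(y),t)\rho_i(y,0)$ as $t\uparrow t_*$, gives $\Phi(t_*)\le1/\delta$ as well.

For $y\in\Lambda_i(t_*)$ we have $A(y,t_*)=|x_2(t_*)-y_2|^{-1}$, which bounds $|K_2(x(t_*)-y)|$. The second component of Eq.~\eqref{split} thus gives
\[
|\dot x_2(t_*)|\le b\delta^2\,\Phi(t_*)+b\delta^2\le 2b\delta<\dot w(t_*)\,.
\]
So the gap $w(t)-\sigma(x_2(t)-r_i)$ has a positive derivative at $t_*$. This is impossible, because the gap is positive before $t_*$ and zero at $t_*$.
\end{proof}

\section{Analysis of the axial motion}
\label{sec:4}

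We now know that the rings are separated on $[0,T]$, so that Eq.~\eqref{weak} holds on the whole interval. In view of Eq.~\eqref{split}, the point is to show that $V_i$ is close to $1$ on most of the $i$th ring. We use the conservation of
\[
E=\iint\!\rmd x\,\rmd y\,S(x,y)\,\omega_\eps(x,t)\,\omega_\eps(y,t)\,,
\]
which is proportional to the kinetic energy. Let us recall why $E$ is constant. By Eq.~\eqref{push} and the symmetry of $S$,
\[
E(t)-E(0)=2\int_0^t\!\rmd s\int\!\rmd x\,\omega_\eps(x,s)\,u(x,s)\cdot\int\!\rmd y\,\nabla_xS(x,y)\,\omega_\eps(y,s)\,.
\]
The computation is legitimate because distinct trajectories never meet, $u$ and $\omega_\eps$ are bounded on the compact supports, and $|\nabla_xS|=x_2|H|\le C(1+|x-y|^{-1})$ there. The inner integral equals $-x_2u(x,s)^\perp$, so the right-hand side vanishes.

\begin{lemma}
\label{lem:V}
For all $i$ and all $t\in[0,T]$,
\[
0\le V_i\le 1+C\delta^2\,,\qquad \int\!\rmd x\,|1-V_i|\,\rho_i\le C\delta^2\,.
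\]
\end{lemma}

\begin{proof}
Since $\rho_i/x_2$ is transported and the rings are separated, Eq.~\eqref{data} implies $\rho_i\le C\eps^{-2}$. Hence, for a constant $C_1$ independent of $\eps$, $i$, $x$, and $t$,
\begin{equation}
\label{near}
\int\!\rmd y\,\ell(|x-y|/\eps)\,\rho_i(y,t)\le C\int_{\mathbb R^2}\!\rmd y\,\ell(|y|)\le C_1\,.
\end{equation}
As $\ell(s)\le|\log\eps|+\ell(s/\eps)$, it follows that
\[
U_i:=1+C_1\delta^2-V_i\ge0\,,
\]
which proves the first assertion.

By Eq.~\eqref{expS} and the separation of the rings,
\[
2\pi\delta^{-2}E=\sum_ia_i^2\int\!\rmd x\,x_2V_i\,\rho_i+O(\delta^2)\,,
\]
and therefore
\[
W(t):=\sum_ia_i^2\int\!\rmd x\,x_2U_i\,\rho_i=(1+C_1\delta^2)\sum_ia_i^2\int\!\rmd x\,x_2\,\rho_i-2\pi\delta^{-2}E+O(\delta^2)\,.
\]
The energy is constant, and Eq.~\eqref{weak} with $f=x_2$ shows that $\int\!\rmd x\,x_2\rho_i$ varies by at most $bT\delta^2$. Thus $W(t)\le W(0)+C\delta^2$. On $\Lambda_i(0)$, whose diameter is at most $2\eps$, we have $V_i(x,0)\ge1-\delta^2\log2$, so that $W(0)\le C\delta^2$. All the terms of $W(t)$ are nonnegative and $x_2\ge D$ on the supports, whence $\int\!\rmd x\,U_i\rho_i\le C\delta^2$ for each $i$. Since $|1-V_i|\le U_i+C_1\delta^2$, the lemma follows.
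\end{proof}

\begin{proof}[Proof of item (2) of Theorem \ref{thm:2}]
Let $J(t)=\int\!\rmd x\,|x-\zeta^i(t)|^2\rho_i(x,t)$ and apply Eq.~\eqref{weak} with $f=|x-\zeta^i(t)|^2$. The double integral vanishes because $(x-y)\cdot K(x-y)=0$, and we are left with
\[
\dot J=2\int\!\rmd x\,(x-\zeta^i(t))\cdot v\,\rho_i\,,\qquad v=\frac{a_i}{4\pi}\Big(\frac{V_i}{x_2}-\frac1{r_i}\Big)e_1+F_i\,.
\]
By item (1) and Eq.~\eqref{VF}, $|v|\le C(|1-V_i|+\delta)$ on $\Lambda_i(t)$. The two assertions of Lemma \ref{lem:V} then give
\[
\dot J\le J+\int\!\rmd x\,|v|^2\rho_i\le J+C\int\!\rmd x\,|1-V_i|\,\rho_i+C\delta^2\le J+C\delta^2\,.
\]
Since $J(0)\le\eps^2\le\delta^2$, Gronwall's lemma yields $J\le C\delta^2$ on $[0,T]$.
\end{proof}

This completes the proof of Theorems \ref{thm:2} and \ref{thm:1}.

\begin{remark}
\label{rem:core}
The concentration estimate of \cite[Lemma 4.1]{BCM22}, which we did not need, follows for each ring from Lemma \ref{lem:V}. That lemma provides a point $q=q_i(t)\in\Lambda_i(t)$ with $V_i(q,t)\ge1-C\delta^2$. Let $m$ be the mass of $\rho_i(\cdot,t)$ outside $\Sigma(q\,|\,\eps|\log\eps|)$. There $\ell(|q-y|)\le|\log\eps|-\log|\log\eps|$, so that, by Eq.~\eqref{near},
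\[
|\log\eps|-C\le\delta^{-2}V_i(q,t)\le|\log\eps|+C_1-m\log|\log\eps|\,.
\]
Hence $m\le C/\log|\log\eps|$. For small $\eps$ the disk carries at least half of the mass, and item (2) forces $|q-\zeta^i(t)|\le C\delta$. Theorem \ref{thm:1} therefore also holds with $\zeta^{i,\eps}(t)=q_i(t)$ and $R_\eps=\eps|\log\eps|$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:ker}}
\label{app:a}

We use the standard half-angle substitution, as in \cite[Appendix A]{BCM22}. Set
\[
h=\frac{|x-y|}{\sqrt{x_2y_2}}\,,\qquad \tau=2\sin\frac\theta2\,,\qquad Q=h^2+\tau^2\,.
\]
The square bracket in Eqs.~\eqref{H} and \eqref{S} equals $x_2y_2Q$, and $y_2-x_2\cos\theta=(y_2-x_2)\cos\theta+y_2\tau^2/2$. Therefore
\begin{equation}
\label{exact}
S=\sqrt{\frac{y_2}{x_2}}\;\frac{x_2}{2\pi}\,I_0\,,\qquad H=\sqrt{\frac{y_2}{x_2}}\,\Big[I_1K(x-y)+\frac{I_2}{4\pi x_2}\,e_1\Big]\,,
\end{equation}
where
\[
I_0=\int_0^\pi\!\rmd\theta\,\frac{\cos\theta}{Q^{1/2}}\,,\qquad I_1=\int_0^\pi\!\rmd\theta\,\frac{h^2\cos\theta}{Q^{3/2}}\,,\qquad I_2=\int_0^\pi\!\rmd\theta\,\frac{\tau^2}{Q^{3/2}}\,.
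\]
Replace $\cos\theta\,\rmd\theta$ in $I_0$ and $I_1$, and $\rmd\theta$ in $I_2$, by $\rmd\tau=\cos(\theta/2)\,\rmd\theta$. Since $1-\tau^2/2=\cos\theta\le\cos(\theta/2)\le1$ and $h,\tau\le Q^{1/2}$, the three errors are at most $\pi$, $\pi h/2$, and $\pi$. The new integrals are
\[
\int_0^2\frac{\rmd\tau}{Q^{1/2}}=\arsinh\frac2h=\ell(h)+O(1)\,,\qquad \int_0^2\frac{h^2\,\rmd\tau}{Q^{3/2}}=\frac{2}{\sqrt{h^2+4}}\,,
\]
and the difference of these two. As $h$ is comparable to $|x-y|$, we obtain
\[
I_0=\ell(|x-y|)+O(1)\,,\qquad I_1=1+O(|x-y|)\,,\qquad I_2=\ell(|x-y|)+O(1)\,.
\]
Finally, $\sqrt{y_2/x_2}$ is bounded and equals $1+O(|x-y|)$, while $|x-y|\,|K(x-y)|$ and $|x-y|\,\ell(|x-y|)$ are bounded. Inserting this in Eq.~\eqref{exact} gives Eqs.~\eqref{expS} and \eqref{expH}.
\qed

\end{document}
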